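\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\gen}[1]{\langle #1\rangle_{\phi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf A short construction of weak quantum vertex algebras and
$\phi$-coordinated quasi modules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, self-contained proof of H.-S. Li's theorem that a
$\phi$-quasi compatible set of fields on a vector space $W$ generates a
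nonlocal vertex algebra with $W$ as a $\phi$-coordinated quasi module. We do
the same for his theorem that, for $\phi(x,z)=xe^{z}$, a quasi
$\cS_{trig}$-local set generates a weak quantum vertex algebra. Both are
derived from one substitution map, which contracts two adjacent factors in a
product of fields, together with long division of power series.
\end{abstract}

\section{Introduction}
A standard way to attach a vertex algebra to an infinite-dimensional algebra
is to let its generating functions act on a module and to close them under
operator product expansion. This was carried out for mutually local fields in
\cite{li-local}. It was extended in \cite{li-g1} and \cite{li-nonlocal} to
(quasi) compatible fields, a notion that goes back to Borcherds \cite{bor},
and the outcome is then a nonlocal vertex algebra (cf. \cite{bk}). To reach
quantum affine algebras, Li \cite{li-phi} replaced the substitution
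$x_{1}=x+z$ in the operator product expansion by $x_{1}=\phi(x,z)$, where
$\phi$ is any associate of the additive formal group.

The conceptual construction of \cite{li-phi} consists of two results about a
set $U$ of fields on a vector space $W$. The first (Theorem 4.11 there) says
that if $U$ is ($\phi$-quasi) compatible, then it generates a nonlocal vertex
algebra $\gen{U}$, with $W$ as a $\phi$-coordinated (quasi) module. The second
(Theorem 5.4 there) says that if $\phi(x,z)=xe^{z}$ and $U$ is (quasi)
$\cS_{trig}$-local, then $\gen{U}$ is a weak quantum vertex algebra. The
purpose of this paper is to give simpler proofs of both, in full generality.
They appear below as Theorems \ref{tmain} and \ref{tquantum}.

Let us recall what the existing proofs require. In \cite{li-phi}, the
stability of compatibility under products is a residue computation with delta
functions, which uses the classification of associates. Weak associativity is
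a second residue computation, done one mode at a time with truncated vertex
operators and a multiplier depending on the mode. The $\cS$-locality is
obtained for the generators through a Jacobi identity, and is extended to
$\gen{U}$ by a result of Li, Tan and Wang (\cite{ltw}, Proposition 2.6). The
later treatments known to us, such as \cite{jklt} and \cite{kong}, recall the
construction from \cite{li-phi} and build on it.

Our argument uses none of these tools. We observe that the formula defining
the product of two fields still makes sense when other fields stand on either
side. It then defines a map $\tau$, which contracts two adjacent factors and
satisfies $\tau(QF)=\tau(Q)\tau(F)$ for scalar series $Q$. Hence a relation
among products of fields can simply be contracted. Contracting once and
dividing by a power series shows that compatibility passes to products of
fields. The same step shows that trigonometric exchange relations do, so that
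\emph{all} of $\gen{U}$ is quasi $\cS_{trig}$-local and no extension from
generators is needed. Contracting a product of three fields in the two
possible orders gives weak associativity.

Several ingredients are not new. The definitions and the two theorems are
Li's. The two-variable case of Lemma \ref{lcontract}(a), formula
(\ref{eproduct}), and the compatibility assertion of Lemma \ref{ltrig}
correspond to Lemmas 4.6, 4.8 and 5.2 of \cite{li-phi}; they are proved again
here. Reading associativity as two expansions of one three-point function is
classical (see \cite{fhl}). Propositions \ref{pdong} and \ref{pexchange} are
versions of Dong's lemma. The second has analogues for pseudo-local sets in
\cite{li-nonlocal} and for $\cS$-local sets in \cite{li-constr} (Lemma 2.7),
and its two-step induction is the usual one (cf. \cite{bv}, Lemma 2.13). Our
contribution is the reduction of the whole construction to Lemmas
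\ref{lcontract} and \ref{ldivide}.

Section 2 collects the definitions. Section 3 introduces the contraction map
and constructs the nonlocal vertex algebra $\gen{U}$. Section 4 treats weak
quantum vertex algebras, with $\phi(x,z)=xe^{z}$.

\section{Associates, nonlocal vertex algebras and $\phi$-coordinated quasi
modules}
This section fixes notation and recalls from \cite{li-phi} the notions that
occur in the two theorems.

Vector spaces are over $\C$, and $\N=\{0,1,2,\dots\}$. For a vector space $N$,
the space $N((x_{1},\dots,x_{r}))$ consists of the series whose exponents are
bounded below in every variable, while $N((x_{1}))((x_{2}))$ consists of the
Laurent series in $x_{2}$ with coefficients in $N((x_{1}))$. An expression
$f(x\pm y)$ is expanded in nonnegative powers of $y$.

\begin{de}\label{dassociate}
An \emph{associate} of the additive formal group is a series
$\phi(x,z)\in\C((x))[[z]]$ with
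\begin{equation}\label{eflow}
\phi(x,0)=x,\qquad \phi(\phi(x,y),z)=\phi(x,y+z).
\end{equation}
\end{de}

We fix an associate $\phi$. For $F\in N((s,t))$, the substitution
$s=\phi(t,z)$ is given by Taylor's formula
\begin{equation}\label{etaylor}
F(\phi(t,z),t)=\sum_{n\ge 0}\frac{(\phi(t,z)-t)^{n}}{n!}\,
(\partial_{s}^{n}F)(t,t)\in N((t))[[z]].
\end{equation}
It commutes with linear maps of the coefficient space $N$, and it respects
products by the Leibniz rule. In the coefficient of a fixed power of $z$, it
lowers total degree by a bounded amount. Therefore substitutions, including
iterated ones, can be computed monomial by monomial.

Set
$$D_{\phi}=\{p\in\C[[x,y]]\mid p(\phi(x,z),x)\ne 0\},\qquad
D_{0}=\{(x-y)^{k}\mid k\in\N\}.$$
Both sets are multiplicative, that is, they contain $1$ and are closed under
products. If $\phi(x,z)\ne x$, then $D_{0}\subset D_{\phi}$.

\begin{de}\label{dnva}
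A \emph{nonlocal vertex algebra} is a triple $(V,Y,\mathbf{1})$, with
$\mathbf{1}\in V$ and $Y(\cdot,z):V\to\Hom(V,V((z)))$ linear, such that for all
$a,b,c\in V$ we have $Y(\mathbf{1},z)a=a$,
$Y(a,z)\mathbf{1}\in a+zV[[z]]$, and
\begin{equation}\label{eassoc}
(z_{0}+z_{2})^{k}Y(a,z_{0}+z_{2})Y(b,z_{2})c
=(z_{0}+z_{2})^{k}Y(Y(a,z_{0})b,z_{2})c
\end{equation}
for some $k\in\N$. It is a \emph{weak quantum vertex algebra} if it is also
\emph{$\cS$-local}: given $a,b\in V$, there are $k\in\N$ and finitely many
$u_{i},v_{i}\in V$, $\psi_{i}\in\C((z))$ with
\begin{equation}\label{eslocal}
(z_{1}-z_{2})^{k}Y(a,z_{1})Y(b,z_{2})
=(z_{1}-z_{2})^{k}\sum_{i}\psi_{i}(z_{2}-z_{1})Y(u_{i},z_{2})Y(v_{i},z_{1}).
\end{equation}
\end{de}

For a vector space $W$, put $\E(W)=\Hom(W,W((x)))$. This is a vector space
over $\C((x))$ containing the identity operator $1_{W}$. Its elements are
called \emph{fields}.

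\begin{de}\label{dmodule}
Let $V$ be a nonlocal vertex algebra. A linear map $Y_{W}(\cdot,x):V\to\E(W)$
with $Y_{W}(\mathbf{1},x)=1_{W}$ makes $W$ a \emph{$\phi$-coordinated quasi
$V$-module} if for all $a,b\in V$ there is $p\in D_{\phi}$ such that
$G(x_{1},x)=p(x_{1},x)Y_{W}(a,x_{1})Y_{W}(b,x)$ lies in
$\Hom(W,W((x_{1},x)))$ and
$$p(\phi(x,z),x)\,Y_{W}(Y(a,z)b,x)=G(\phi(x,z),x).$$
The word ``quasi'' is dropped if $p$ can always be chosen in
$D_{0}\cap D_{\phi}$.
\end{de}

\begin{de}\label{dcompatible}
Let $D\subset\C[[x,y]]$ be multiplicative. A sequence of fields
$(a_{1},\dots,a_{r})$ is \emph{$D$-compatible} if, for some $p\in D$,
\begin{equation}\label{ecompatible}
\Big(\prod_{j<l}p(x_{j},x_{l})\Big)a_{1}(x_{1})\cdots a_{r}(x_{r})
\in\Hom(W,W((x_{1},\dots,x_{r}))).
\end{equation}
A set of fields is $D$-compatible if all finite sequences in it are. One says
\emph{$\phi$-quasi compatible} for $D=D_{\phi}$, and \emph{compatible} for
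$D=D_{0}$.
\end{de}

Finitely many $D$-compatible sequences admit a common $p$, namely the product
of the individual ones. Hence $D$-compatibility of a set passes to its linear
span. It is also unaffected by adjoining $1_{W}$.

\begin{de}\label{dproduct}
Let $(a,b)$ be a $\phi$-quasi compatible pair, and let $p\in D_{\phi}$ be as
in (\ref{ecompatible}). Fields $a_{n}b$ $(n\in\Z)$ are defined by
\begin{equation}\label{eY}
Y_{\E}^{\phi}(a,z)b=\sum_{n\in\Z}(a_{n}b)z^{-n-1}
=p(\phi(x,z),x)^{-1}\big(p(x_{1},x)a(x_{1})b(x)\big)\big|_{x_{1}=\phi(x,z)},
\end{equation}
where the inverse is taken in $\C((x))((z))$. A subspace of $\E(W)$ is
\emph{closed} if each pair $(a,b)$ in it is $\phi$-quasi compatible and it
contains all the fields $a_{n}b$.
\end{de}

The series (\ref{eY}) lies in $\E(W)((z))$. Its independence of $p$ is checked
in (\ref{etau}) below. From here on we write $Y$ for $Y_{\E}^{\phi}$.

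\section{Contractions and the construction of nonlocal vertex algebras}
In this section we define the contraction map and use it to construct the
nonlocal vertex algebra generated by a $\phi$-quasi compatible set of fields
on a fixed vector space $W$.

For an ordered list of variables $X=(x_{1},\dots,x_{r})$, put
\begin{gather*}
R_{X}=\C((x_{1},\dots,x_{r})),\qquad E_{X}=\Hom(W,W((x_{1},\dots,x_{r}))),\\
I_{X}=\Hom(W,W((x_{1}))\cdots((x_{r}))).
\end{gather*}
Then $I_{X}$ is a vector space over the field
$\C((x_{1}))\cdots((x_{r}))\supset R_{X}$, and $E_{X}$ is an
$R_{X}$-submodule. Every product of fields $a_{1}(x_{1})\cdots a_{r}(x_{r})$
lies in $I_{X}$.

Choose adjacent variables $s=x_{i}$, $t=x_{i+1}$, and let $X'$ be the list $X$
with $s$ removed. Let $J$ be defined like $I_{X}$, but with $((s,t))$ in place
of $((s))((t))$. It is an $R_{X}$-module, and $E_{X}\subset J\subset I_{X}$.
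Apply (\ref{etaylor}), with $N=W((x_{1}))\cdots((x_{i-1}))$, to the
coefficient of each monomial in $x_{i+2},\dots,x_{r}$. This gives a linear map
$$\tau:J\to I_{X'}[[z]],\qquad F\mapsto F|_{s=\phi(t,z)},$$
which sends $E_{X}$ into $E_{X'}[[z]]$. For $Q\in R_{X}$ we have
$\tau(QF)=\tau(Q)\tau(F)$, where
$\tau(Q)=Q|_{s=\phi(t,z)}\in R_{X'}[[z]]$.

For $p\in D_{\phi}$, abbreviate $p(s,t)$ to $p$. Then $\tau(p)$ is a nonzero
element of the field $\C((t))((z))\subset R_{X'}((z))$. We can therefore
extend $\tau$ to the $R_{X}$-module
$M=\{F\in I_{X}\mid pF\in J\mbox{ for some }p\in D_{\phi}\}$ by
\begin{equation}\label{etau}
\tau(F)=\tau(p)^{-1}\tau(pF)\in I_{X'}((z)).
\end{equation}
Another choice $q$ gives the same value, because
$\tau(q)\tau(pF)=\tau(pqF)=\tau(p)\tau(qF)$. We call $\tau$ the
\emph{contraction $s=\phi(t,z)$}. For $r=2$, formula (\ref{eY}) says that
$(Y(a,z)b)(t)=\tau(a(s)b(t))$.

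\begin{lem}\label{lcontract}
(a) The map $\tau$ is linear on $M$, and $\tau(QF)=\tau(Q)\tau(F)$ for
$Q\in R_{X}$, $F\in M$.

(b) Let $(a,b)$ be a $\phi$-quasi compatible pair. Let
$\alpha\in I_{(x_{1},\dots,x_{i-1})}$ and $\beta\in I_{(x_{i+2},\dots,x_{r})}$,
where the empty list gives $\End W$. Then $\alpha\,a(s)b(t)\,\beta\in M$ and
$$\tau\big(\alpha\,a(s)b(t)\,\beta\big)=\alpha\,(Y(a,z)b)(t)\,\beta.$$
\end{lem}

\begin{proof}
Part (a) holds on $J$, and it extends to $M$ by (\ref{etau}), since two
elements of $M$ have a common $p$. For (b), apply everything to $w\in W$ and
take the coefficient of a monomial in $x_{i+2},\dots,x_{r}$. Then $\beta w$ is
replaced by a vector of $W$, while $\alpha$ is a linear map $W\to N$ of
coefficient spaces. Such a map takes $W((s,t))$ into $N((s,t))$, and it
commutes with each of the three steps in (\ref{etau}): multiplication by $p$,
the substitution, and multiplication by $\tau(p)^{-1}$.
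\end{proof}

Our only other tool is long division.

\begin{lem}\label{ldivide}
Let $K\subset L$ be modules over a commutative ring $R$. Suppose that
$Q=\sum_{j\ge0}Q_{j}z^{j}\in R[[z]]$ and $F\in L((z))$ satisfy $QF\in K((z))$.
Then each coefficient of $F$ is carried into $K$ by a power of $Q_{0}$.
\end{lem}

\begin{proof}
We may assume $F=\sum_{n\ge0}F_{n}z^{n}$. Multiply the relation
$Q_{0}F_{n}+Q_{1}F_{n-1}+\cdots+Q_{n}F_{0}\in K$ by $Q_{0}^{n}$. By induction
on $n$, we get $Q_{0}^{n+1}F_{n}\in K$.
\end{proof}

One contraction shows that compatibility passes to products.

\begin{prop}\label{pdong}
Let $D\subset D_{\phi}$ be multiplicative. If the pair $(a,b)$ and a sequence
$(\dots,a,b,\dots)$ are $D$-compatible, then so is $(\dots,a_{n}b,\dots)$ for
every $n\in\Z$.
\end{prop}

\begin{proof}
Let $F=\alpha\,a(s)b(t)\,\beta$ be the product of the given sequence. Write
its multiplier in (\ref{ecompatible}) as $p(s,t)Q$, where $Q$ is the product
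of the remaining factors. Contracting $p(s,t)QF\in E_{X}$ and dividing by
$\tau(p)$, we obtain
$$\tau(Q)\cdot\alpha\,(Y(a,z)b)(t)\,\beta\in E_{X'}((z)).$$
The constant term of $\tau(Q)$ is $Q_{0}=Q|_{s=t}$. By Lemma \ref{ldivide},
$Q_{0}^{m}\,\alpha\,(a_{n}b)(t)\,\beta\in E_{X'}$ for some $m$. Now $Q_{0}$
divides the product of the $p(x_{j},x_{l})^{2}$ over the pairs $j<l$ of
variables in $X'$. So (\ref{ecompatible}) holds for the new sequence with
$p^{2m}\in D$.
\end{proof}

Two contractions compute both sides of the associativity law. For $G$ in
$R_{(x_{1},x_{2},x)}$ or $E_{(x_{1},x_{2},x)}$, set
$$\widetilde{G}(z_{1},z_{2})=G(\phi(x,z_{1}),\phi(x,z_{2}),x),$$
a power series in $z_{1},z_{2}$ with coefficients in $\C((x))$ or $\E(W)$,
respectively.

\begin{prop}\label{pthree}
Let $V$ be a closed subspace of $\E(W)$ and let $a,b,c\in V$. Suppose that
$P\in R_{(x_{1},x_{2},x)}$ and that $G=P\,a(x_{1})b(x_{2})c(x)$ lies in
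$E_{(x_{1},x_{2},x)}$. Then
\begin{align}
\widetilde{P}(z_{1},z_{2})\,Y(a,z_{1})Y(b,z_{2})c
&=\widetilde{G}(z_{1},z_{2}),\label{eproduct}\\
\widetilde{P}(z_{0}+z_{2},z_{2})\,Y(Y(a,z_{0})b,z_{2})c
&=\widetilde{G}(z_{0}+z_{2},z_{2}),\label{eiterate}
\end{align}
in $\E(W)((z_{1}))((z_{2}))$ and $\E(W)((z_{2}))((z_{0}))$, respectively.
\end{prop}

\begin{proof}
By Lemma \ref{lcontract}, the contractions $x_{2}=\phi(x,z_{2})$ and
$x_{1}=\phi(x_{2},z_{0})$ of $G$ are
\begin{align*}
P(x_{1},\phi(x,z_{2}),x)\;a(x_{1})\,(Y(b,z_{2})c)(x)
&=G(x_{1},\phi(x,z_{2}),x),\\
P(\phi(x_{2},z_{0}),x_{2},x)\;(Y(a,z_{0})b)(x_{2})\,c(x)
&=G(\phi(x_{2},z_{0}),x_{2},x).
\end{align*}
On the left, the coefficient of each power of $z_{2}$ or $z_{0}$ is a finite
sum of products of two fields from $V$, with coefficients in $R_{(x_{1},x)}$
or $R_{(x_{2},x)}$. So Lemma \ref{lcontract} applies again, coefficient by
coefficient. The contraction $x_{1}=\phi(x,z_{1})$ of the first line is
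(\ref{eproduct}). The contraction $x_{2}=\phi(x,z_{2})$ of the second line is
(\ref{eiterate}), because $\phi(\phi(x,z_{2}),z_{0})=\phi(x,z_{0}+z_{2})$.
\end{proof}

If $A$ is a $\phi$-quasi compatible subspace of $\E(W)$, let $A^{(2)}$ be the
span of the fields $a_{n}b$ with $a,b\in A$, $n\in\Z$. We can now prove the
first theorem. The cases $D=D_{\phi}$ and $D=D_{0}$ are the two versions of
Theorem 4.11 of \cite{li-phi} (see also Remark \ref{rtrivial}).

\begin{thm}\label{tmain}
Let $W$ be a vector space, $\phi$ an associate, $D$ a multiplicative subset of
$D_{\phi}$, and $U$ a $D$-compatible subset of $\E(W)$. Among the closed
subspaces containing $U$ and $1_{W}$ there is a smallest one, $\gen{U}$, and
it is $D$-compatible. The triple $(\gen{U},Y_{\E}^{\phi},1_{W})$ is a nonlocal
vertex algebra. The map $Y_{W}(a,x)=a(x)$ makes $W$ a faithful
$\phi$-coordinated quasi $\gen{U}$-module, which is a $\phi$-coordinated
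module if $D\subset D_{0}$.
\end{thm}

\begin{proof}
Let $U_{0}$ be the span of $U$ and $1_{W}$, and set $U_{m+1}=U_{m}^{(2)}$.
Each $U_{m}$ is $D$-compatible, by induction: a sequence of $r$ fields of the
form $a_{n}b$ with $a,b\in U_{m}$ arises from a sequence of length $2r$ in
$U_{m}$ by $r$ applications of Proposition \ref{pdong}. Taking $p=1$ in
(\ref{eY}), we find
\begin{equation}\label{evacuum}
Y(1_{W},z)a=a,\qquad Y(a,z)1_{W}=a(\phi(x,z))\in a+z\E(W)[[z]].
\end{equation}
In particular $U_{m}\subset U_{m+1}$. Hence $V=\bigcup_{m}U_{m}$ is closed and
$D$-compatible. It lies in every closed subspace containing $U$ and $1_{W}$,
so $V=\gen{U}$.

The vacuum axioms are (\ref{evacuum}), and the module axiom is the definition
(\ref{eY}), with $p\in D$. It remains to prove (\ref{eassoc}). Given
$a,b,c\in V$, choose $p\in D$ such that Proposition \ref{pthree} applies with
$P=p(x_{1},x_{2})p(x_{1},x)p(x_{2},x)$. Write
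$p(\phi(x,z),x)=z^{k}g(x,z)$, where $g\in\C((x))[[z]]$ and $g(x,0)\ne0$.
Replacing $x$ by $\phi(x,z_{2})$ and $z$ by $z_{1}-z_{2}$, and using
(\ref{eflow}), we get
$$p(\phi(x,z_{1}),\phi(x,z_{2}))
=(z_{1}-z_{2})^{k}g(\phi(x,z_{2}),z_{1}-z_{2}).$$
Thus $\widetilde{P}=z_{1}^{k}z_{2}^{k}(z_{1}-z_{2})^{k}\varepsilon$, where
$\varepsilon\in\C((x))[[z_{1},z_{2}]]$ has constant term $g(x,0)^{3}$ and so
is a unit. Put $H=\varepsilon^{-1}\widetilde{G}\in\E(W)[[z_{1},z_{2}]]$. Then
(\ref{eproduct}) and (\ref{eiterate}) become
\begin{align*}
z_{1}^{k}z_{2}^{k}(z_{1}-z_{2})^{k}\,Y(a,z_{1})Y(b,z_{2})c&=H(z_{1},z_{2}),\\
(z_{0}+z_{2})^{k}z_{2}^{k}z_{0}^{k}\,Y(Y(a,z_{0})b,z_{2})c
&=H(z_{0}+z_{2},z_{2}).
\end{align*}
Set $z_{1}=z_{0}+z_{2}$ in the first line, compare with the second, and divide
by $z_{0}^{k}z_{2}^{k}$. The result is (\ref{eassoc}).
\end{proof}

\begin{rem}\label{rtrivial}
The choice $D=D_{0}$ is allowed unless $\phi(x,z)=x$. For that associate,
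compatibility alone does not make (\ref{eY}) defined, so the version without
``quasi'' concerns sets $U$ that are both compatible and $\phi$-quasi
compatible. Such a set is $\{1\}$-compatible, and Theorem \ref{tmain} covers
it with $D=\{1\}$.

To see this, let $Q=\prod_{j<l}p(x_{j},x_{l})$ with $p(x,x)\ne0$. Suppose
$F\in I_{X}$, and suppose that $QF$ and $H=(x_{j}-x_{l})F$ lie in $E_{X}$ for
some $j<l$. Then $QH=(x_{j}-x_{l})QF$ vanishes at $x_{j}=x_{l}$. Since $Q$
does not vanish there, $H$ does. So $H$ is divisible by $x_{j}-x_{l}$ in
$E_{X}$, and $F\in E_{X}$. In this way the factors $x_{j}-x_{l}$ can be
removed from (\ref{ecompatible}) one at a time.
\end{rem}

\section{Weak quantum vertex algebras and $\phi$-coordinated modules with
$\phi(x,z)=xe^{z}$}
In this section we take $\phi(x,z)=xe^{z}$. We show that trigonometric
exchange relations pass from $U$ to all of $\gen{U}$, and we deduce that
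$\gen{U}$ is a weak quantum vertex algebra.

If $p\in\C[\xi]$ is nonzero of degree $d$, then $p(e^{z})\ne0$, as one sees by
factoring $p$. Hence $y^{d}p(x/y)\in D_{\phi}$.

\begin{de}\label{dtrig}
A set $U$ of fields is \emph{quasi $\cS_{trig}$-local} if for all $a,b\in U$
there are a nonzero $p\in\C[\xi]$ and finitely many $u_{i},v_{i}\in U$,
$q_{i}\in\C(\xi)$ with
\begin{equation}\label{etrig}
p(x_{1}/x_{2})a(x_{1})b(x_{2})
=p(x_{1}/x_{2})\sum_{i}q_{i}(x_{1}/x_{2})u_{i}(x_{2})v_{i}(x_{1}),
\end{equation}
where each $q_{i}$ is expanded in $\C((\xi))$. It is \emph{$\cS_{trig}$-local}
if $p$ can always be chosen to be a power of $\xi-1$.
\end{de}

\begin{lem}\label{ltrig}
Let $U$ be quasi $\cS_{trig}$-local and let $a_{1},\dots,a_{r}\in U$. There
are nonzero polynomials $p_{jl}$, with $p_{12}$ depending only on
$(a_{1},a_{2})$, such that
$$\Big(\prod_{j<l}p_{jl}(x_{j}/x_{l})\Big)a_{1}(x_{1})\cdots a_{r}(x_{r})
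\in E_{X}.$$
If $U$ is $\cS_{trig}$-local, they can be chosen to be powers of $\xi-1$. In
particular $U$ is $\phi$-quasi compatible, and it is compatible in the second
case.
\end{lem}

\begin{proof}
We first find $p_{12},\dots,p_{1r}$ such that, for each $w\in W$, the
exponents of $x_{1}$ in
$\prod_{l>1}p_{1l}(x_{1}/x_{l})\,a_{1}(x_{1})\cdots a_{r}(x_{r})w$ are bounded
below. For $r=1$ there is nothing to do. For $r>1$, let $p_{12}$ be the
polynomial in (\ref{etrig}) for $(a_{1},a_{2})$. It turns the product into
$$\sum_{i}(p_{12}q_{i})(x_{1}/x_{2})\,u_{i}(x_{2})\,
v_{i}(x_{1})a_{3}(x_{3})\cdots a_{r}(x_{r})w.$$
Induction, applied to the finitely many sequences
$(v_{i},a_{3},\dots,a_{r})$, supplies $p_{13},\dots,p_{1r}$. Indeed, the
exponents of $x_{1}$ stay bounded below when we apply $u_{i}(x_{2})$ and
multiply by an element of $\C((x_{1}/x_{2}))$.

Now do this for every tail $(a_{j},\dots,a_{r})$, to obtain the $p_{jl}$ with
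$l>j$. The exponents of $x_{j}$ stay bounded below when we apply the fields to
the left of $a_{j}$ and multiply by the other factors, which are Laurent
polynomials. So the full product, applied to $w$, has exponents bounded below
in every variable. Each $p_{jl}$ is a product of polynomials $p$ from
(\ref{etrig}), which gives the assertion on powers of $\xi-1$.
\end{proof}

Thus Theorem \ref{tmain} applies to $U$. The argument of Proposition
\ref{pdong} now gives the following.

\begin{prop}\label{pexchange}
If $U$ is quasi $\cS_{trig}$-local, then so is $\gen{U}$.
\end{prop}

\begin{proof}
For subspaces $A,B$ of $\gen{U}$, write $A\rightsquigarrow B$ if all $a\in A$,
$b\in B$ satisfy a relation
\begin{equation}\label{eexchange}
p(x_{1}/x_{2})a(x_{1})b(x_{2})
=\sum_{i}p_{i}(x_{1}/x_{2})u_{i}(x_{2})v_{i}(x_{1}),
\end{equation}
where the sum is finite, $u_{i}\in B$, $v_{i}\in A$, and $p\ne0$ and the
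$p_{i}$ are polynomials. It is enough to check this for $a$ and $b$ in
spanning sets. Clearing the denominators of the $q_{i}$ in (\ref{etrig}), or
conversely putting $q_{i}=p_{i}/p$, we see that $A$ is quasi
$\cS_{trig}$-local if and only if $A\rightsquigarrow A$.

We claim that $A\rightsquigarrow B$ implies $A^{(2)}\rightsquigarrow B$ and
$A\rightsquigarrow B^{(2)}$. Let $a,a'\in A$ and $b\in B$. Two uses of
(\ref{eexchange}) give
$$p(s/y)p'(t/y)\,a(s)a'(t)b(y)
=\sum_{j}P_{j}(s/y,t/y)\,b_{j}(y)a_{j}(s)a'_{j}(t),$$
with $a_{j},a'_{j}\in A$, $b_{j}\in B$, and polynomials $p,p',P_{j}$ such that
$pp'\ne0$. The coefficient of each power of $y$ is a finite sum to which Lemma
\ref{lcontract} applies, with $X=(s,t)$ and $\alpha,\beta\in\End W$. The
contraction $s=te^{z}$ therefore yields
\begin{multline*}
p(te^{z}/y)p'(t/y)\,(Y(a,z)a')(t)\,b(y)\\
=\sum_{j}P_{j}(te^{z}/y,t/y)\,b_{j}(y)\,(Y(a_{j},z)a'_{j})(t).
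\end{multline*}
Apply Lemma \ref{ldivide} with $R=\C[t/y]$ and
$L=(\End W)[[t^{\pm1},y^{\pm1}]]$, taking for $K$ the $R$-span of the products
$u(y)v(t)$ with $u\in B$, $v\in A^{(2)}$. It shows that a power of
$p(t/y)p'(t/y)$ carries $(a_{n}a')(t)b(y)$ into $K$. Hence
$A^{(2)}\rightsquigarrow B$. In the same way, $A\rightsquigarrow B^{(2)}$
follows by contracting
$$p(y/s)p'(y/t)\,a(y)b(s)b'(t)
=\sum_{j}P_{j}(y/s,y/t)\,b_{j}(s)b'_{j}(t)a_{j}(y)$$
and applying Lemma \ref{ldivide} with $R=\C[y/t]$.

Let $U_{m}$ be as in the proof of Theorem \ref{tmain}. Since $1_{W}$ commutes
with every field, $U_{0}\rightsquigarrow U_{0}$. By the claim,
$U_{m}\rightsquigarrow U_{m}$ implies first $U_{m+1}\rightsquigarrow U_{m}$ and
then $U_{m+1}\rightsquigarrow U_{m+1}$. Therefore
$\gen{U}\rightsquigarrow\gen{U}$.
\end{proof}

We arrive at the second theorem, which is Theorem 5.4 of \cite{li-phi}.

\begin{thm}\label{tquantum}
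Let $W$ be a vector space and let $\phi(x,z)=xe^{z}$. If $U\subset\E(W)$ is
quasi $\cS_{trig}$-local, then $\gen{U}$ is a weak quantum vertex algebra,
with $W$ as a $\phi$-coordinated quasi module. If $U$ is $\cS_{trig}$-local,
then $W$ is a $\phi$-coordinated module.
\end{thm}

\begin{proof}
By Lemma \ref{ltrig} and Theorem \ref{tmain}, only the $\cS$-locality of
$V=\gen{U}$ remains. Let $a,b\in V$. By Proposition \ref{pexchange}, they
satisfy a relation (\ref{eexchange}) with $u_{i},v_{i}\in V$, and Lemma
\ref{ltrig} applies to $V$. Let $c\in V$. That lemma, for the triples
$(a,b,c)$ and $(u_{i},v_{i},c)$, gives nonzero Laurent polynomials $f$ and
$g$, with $f$ \emph{independent of $c$}, such that
$$G=P\,a(x_{1})b(x_{2})c(x)\quad\mbox{and}\quad
G_{i}=P\,u_{i}(x_{2})v_{i}(x_{1})c(x)$$
lie in $E_{(x_{1},x_{2},x)}$, where $P=f(x_{1}/x_{2})g(x_{1}/x)g(x_{2}/x)$.

By (\ref{eexchange}), $p(x_{1}/x_{2})G=\sum_{i}p_{i}(x_{1}/x_{2})G_{i}$.
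Substitute $x_{1}=xe^{z_{1}}$, $x_{2}=xe^{z_{2}}$ and use (\ref{eproduct}),
with the indices $1$ and $2$ interchanged for the $G_{i}$. We get
$$p(e^{z_{1}-z_{2}})\widetilde{P}\;Y(a,z_{1})Y(b,z_{2})c
=\sum_{i}p_{i}(e^{z_{1}-z_{2}})\widetilde{P}\;Y(u_{i},z_{2})Y(v_{i},z_{1})c,$$
where $\widetilde{P}=f(e^{z_{1}-z_{2}})g(e^{z_{1}})g(e^{z_{2}})$ and both
sides lie in $\E(W)[[z_{1},z_{2}]]$. Write $p(e^{z})f(e^{z})=z^{k}h(z)$ with
$h\in\C[[z]]$, $h(0)\ne0$. Dividing by the unit
$h(z_{1}-z_{2})g(e^{z_{1}})g(e^{z_{2}})$ of $\C((z_{1},z_{2}))$, we obtain
(\ref{eslocal}) applied to $c$, with
$\psi_{i}(z)=p_{i}(e^{-z})/p(e^{-z})\in\C((z))$. Since $k$, $\psi_{i}$,
$u_{i}$ and $v_{i}$ do not depend on $c$, this proves $\cS$-locality.
\end{proof}

\end{document}
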